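\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Heis}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\bv}{\operatorname{BV}}
\newcommand{\cut}{\operatorname{Cut}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Per}{\operatorname{PER}}
\newcommand{\Var}{\operatorname{VAR}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\no}{\noindent}

\begin{document}

\begin{abstract}
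We give a short proof of the Cheeger--Kleiner differentiation theorem for
cut measures of finite total perimeter on the Heisenberg group, and for
Lipschitz and $\bv$ maps from that group to $L^1$. The ingredients are
Lebesgue's differentiation theorem, a commutator identity, and the
additivity of the $L^1$ norm over a partition of the underlying measure
space. No structure theory of sets of finite perimeter or of monotone sets
is needed. The argument shows that at almost every point the rescaled
metrics converge to a seminorm on the abelianization, and it is valid in
every Carnot group.
\end{abstract}

\title[Differentiating maps into $L^1$]{Differentiating maps into $L^1$ by
partitioning the target}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Overview}

Let $\Heis$ be a Heisenberg group, with identity $e$ and
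Carnot--Carath\'eodory distance $d^\Heis$. A Lipschitz map into
$L^1=L^1(\R)$ may be nowhere differentiable, as the curve
$t\mapsto\chi_{[0,t]}$ shows. Cheeger and Kleiner \cite{ck1} discovered that
the metric which such a map induces on $\Heis$ is nevertheless rigid at
small scales. The best known form of their result is the following.

\begin{theorem}[Center collapse, \cite{ck1}]
\label{collapse}
Let $f:U\to L^1$ be Lipschitz, where $U\subset\Heis$ is open. Then for
almost every $x\in U$,
$$
\|f(gx)-f(x)\|_{L^1}=o\big(d^\Heis(gx,x)\big)
$$
as $g$ tends to $e$ within the center of $\Heis$.
\end{theorem}

Hence $\Heis$ has no bi-Lipschitz embedding in $L^1$. This had been
conjectured by Lee and Naor in connection with the sparsest cut problem; see
\cite{leenaor}.

The main theorem of \cite{ck1}, Theorem 10.2 there, is more general. It
applies to the metric induced by any $\bv$ map to $L^1$, or by any cut
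measure of finite total perimeter. It asserts that at almost every point,
the rescalings of this metric are asymptotic in $L^1$ to cut metrics built
from vertical half-spaces. Our purpose is to give an elementary proof of
this theorem in full. The version we obtain, Theorem \ref{main}, says
slightly more: the rescalings converge to a single limit, and $\Heis$ may be
replaced by any Carnot group.

\subsection{Earlier proofs}

The proof in \cite{ck1} writes the metric as a superposition of cuts of
finite perimeter and applies to each cut the blow-up theorem of Franchi,
Serapioni and Serra Cassano \cite{fss1}. It then estimates the combined
effect of the cuts which, at a given location and scale, do not yet resemble
half-spaces.

Cheeger and Kleiner later gave a shorter proof \cite{ck2} for Lipschitz maps
on the $3$-dimensional group, and in that case obtained convergence to a
seminorm. It combines Pauls' metric differentiation theorem \cite{pauls},
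ultralimits of $L^1$ spaces, cut measures, a classification of monotone
sets, and an injectivity result from harmonic analysis. The last of these
can be avoided if only nonembeddability is wanted. The quantitative results
of \cite{ckn,ny1,ny2} require a still finer study of cuts.

For general Carnot groups, Eriksson-Bique, Gartland, Le Donne, Naples and
Nicolussi-Golo \cite{eglnn} used \cite{akl} to prove that a suitable
iterated blow-up of a Lipschitz map collapses the commutator subgroup. A
recent preprint of Verzellesi \cite{verz} extends the blow-up theorem for
sets of finite perimeter to all Carnot groups. By the closing remark of
\cite{ck1}, this carries the original argument over to that setting.

Each of these arguments depends on a theorem about the shape of individual
cuts. The one below does not. It also makes no use of Poincar\'e
inequalities, compactness theorems for $\bv$ functions, or ultralimits.

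\subsection{Indication of proof}

Think of the $3$-dimensional group. A central translation is effected by
travelling horizontally around a rectangle of prescribed area, and the shape
of the rectangle is at our disposal. Suppose a real function has constant
horizontal gradient $\xi$. If the rectangle is long and thin, with its long
sides orthogonal to $\xi$, then the \emph{total variation} of the function
along the route is as small as we please. By compactness of the circle,
finitely many rectangles serve all directions $\xi$ to within a given error.

For a map $f$ into $L^1(Y)$, no one rectangle need be suitable. But if $\cP$
is a finite partition of $Y$, the norm of $L^1(Y)$ is the sum of the norms
of the spaces $L^1(A)$, $A\in\cP$. So we may use \emph{a different rectangle
for each $A$}. We choose the one suited to the gradient of the real function
$f_A=\int_Af$.

Along each side of the rectangle we must then replace $\int_A|h|$ by
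$|\int_Ah|$, where $h$ is the increment of $f$. For increments in a fixed
\emph{horizontal} direction, Lebesgue's theorem shows that the total error is
negligible at small scales, once $\cP$ is fine enough. Only finitely many
directions occur, and they are fixed before $\cP$ is chosen. This proves the
collapse.

Several ingredients are familiar. The computation of a metric derivative
from the derivatives of countably many real functions goes back to Kirchheim
and Ambrosio--Kirchheim \cite{kirchheim,ak}; finite dimensional quotients of
the target are used in a related way in \cite{ckrnp}. The passage from
horizontal increments to general ones by means of products is Pansu's
\cite{pansu}. Section \ref{quotients} reproves the forms we need of results
of Ambrosio--Magnani \cite{am} and Pauls \cite{pauls}. Stretching the
directions orthogonal to a horizontal normal is a standard device in the
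study of surfaces in Carnot groups; see \cite{ny2,verz}. The step which, to
our knowledge, is new is Proposition \ref{key}, where the route is allowed
to depend on the piece of $Y$.

\subsection{Organization of the paper}

Section \ref{prelims} fixes notation and recalls standard facts. In Section
\ref{weakbv} we put $\bv$ maps and cut measures on a common footing, and
specify the points at which we will differentiate. Section \ref{quotients}
treats scalar and horizontal difference quotients. The thin rectangles, and
their analogs in higher step, are constructed in Section \ref{words}. In
Section \ref{mainproof} we state and prove the main theorem, and deduce
Theorem \ref{collapse}.

\section{Preliminaries}
\label{prelims}

This section contains the definitions needed to state the main theorem, and
the standard facts used in its proof.

\subsection{Carnot groups}

Let $G$ be a Carnot group. Thus $G$ is simply connected, with Lie algebra
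$V_1\oplus\dots\oplus V_s$, where $[V_1,V_j]=V_{j+1}$ and $V_{s+1}=0$. An
inner product on the horizontal space $V:=V_1$ determines the left invariant
Carnot--Carath\'eodory distance $d^G$, whose open balls we denote by
$B_r(x)$. Let $\pi:G\to V$ be the homomorphism sending $g$ to the
$V$-component of $\log g$. It is $1$-Lipschitz, and $d^G(e,\exp v)=|v|$ for
$v\in V$.

Haar measure $\mu$ is Lebesgue measure in exponential coordinates, and is
both left and right invariant. The dilation $S_r$ is the automorphism with
$S_r(\exp v)=\exp rv$ for $v\in V$. It multiplies distances by $r$ and
measure by $r^Q$, where $Q=\sum_jj\dim V_j$. Put $S_{x,r}(p)=xS_r(p)$.

The case $s=1$ is $\R^n$. The Heisenberg groups are those for which $s=2$,
$\dim V_2=1$, and the bracket is nondegenerate on $V$. For them the center
is $\ker\pi=\exp V_2$, and
\begin{equation}
\label{comm}
\exp(v)\exp(v')\exp(-v)\exp(-v')=\exp[v,v'],\qquad v,v'\in V.
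\end{equation}

A \emph{word} is a finite sequence $w=(v_1,\dots,v_m)$ in $V$. It
\emph{represents} the element $\exp v_1\cdots\exp v_m$. There is a constant
$C=C(G)$ such that each $g\in G$ is represented by a word with
\begin{equation}
\label{chow}
\sum_j|v_j|\le C\,d^G(e,g);
\end{equation}
see \cite[Lemma 1.40]{follandstein}. For $\Heis$, five letters suffice, by
(\ref{comm}).

\subsection{Differentiation of measures}

From now on, $U\subset G$ is bounded and open. We say that a finite signed
Borel measure $\beta$ on $U$ \emph{has density $c\in\R$ at $x$} if
$$
\lim_{r\to0}r^{-Q}\,|\beta-c\mu|(B_r(x))=0 .
$$
Since $\mu$ is doubling, Lebesgue's differentiation theorem holds: if
$h\mu$ is the absolutely continuous part of $\beta$, then $\beta$ has
density $h(x)$ at $x$ for almost every $x$; see
\cite[\S\S2.8--2.9]{federer}.

\subsection{Horizontal derivatives}

Regard $v\in V$ as a left invariant vector field. Its flow,
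$p\mapsto p\exp tv$, preserves $\mu$. For $u\in L^1(U)$, let $D_vu$ be the
distribution $\phi\mapsto-\int u\,v\phi\,d\mu$. It is a finite measure
exactly when
\begin{equation}
\label{dual}
|D_vu|(U):=\sup\Big\{\int_Uu\,v\phi\,d\mu\;:\;\phi\in C_c^\infty(U),\
|\phi|\le1\Big\}
\end{equation}
is finite. The quantity (\ref{dual}) is lower semicontinuous in
$u\in L^1(U)$. We will use the fundamental theorem of calculus in the
following form.

\begin{lemma}
\label{ftc}
Suppose $D_vu$ is a finite measure, $\Om$ is open, and
$\Om\exp tv\subset U$ for $0\le t\le1$. Then for every $c\in\R$,
$$
\int_\Om|u(p\exp v)-u(p)-c|\,d\mu(p)\le\int_0^1|D_vu-c\mu|(\Om\exp tv)\,dt .
$$
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\Om)$, $|\phi|\le1$. The function
$\phi_t(p)=\phi(p\exp(-tv))$ is supported in $\Om\exp tv$, has the same
integral as $\phi$, and satisfies $\partial_t\phi_t=-v\phi_t$. Hence
\begin{align*}
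\int\big(u(p\exp v)-u(p)-c\big)\phi(p)\,d\mu(p)
&=\int u\,(\phi_1-\phi_0)\,d\mu-c\int\phi\,d\mu\\
&=\int_0^1\!\!\int\phi_t\,d(D_vu-c\mu)\,dt .
\end{align*}
Take the supremum over $\phi$.
\end{proof}

\subsection{BV maps and cut measures}

We use the definitions of \cite{ck1}. Let $(Y,\nu)$ be a $\sigma$-finite
measure space, and write $\|\cdot\|$ for the norm of $L^1(Y)$. As usual, we
identify $L^1(U,L^1(Y))$ with $L^1(U\times Y)$. A map $f$ in this space
induces the pseudometric $d_f(p,q)=\|f(p)-f(q)\|$. Its \emph{variation} is
$$
\Var(f,U)=\inf\,\liminf_{i\to\infty}\int_U\Lip h_i\,d\mu ,
$$
where the infimum is over sequences of locally Lipschitz maps $h_i$ tending
to $f$ in $L^1$, and
$$
\Lip h(p)=\liminf_{r\to0}\sup_{q\in B_r(p)}\frac{\|h(q)-h(p)\|}{r}.
$$
We write $f\in\bv(U,L^1(Y))$ if $\Var(f,U)<\infty$. Lipschitz maps belong to
this class. Real functions are the case in which $Y$ is a point, and the
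\emph{perimeter} of $E\subset U$ is $\Per(E,U)=\Var(\chi_E,U)$.

Let $\cut(U)\subset L^1(U)$ be the space of measurable subsets of $U$,
modulo null sets. An \emph{FP cut measure} on $U$ is a Borel measure $\Si$
on $\cut(U)$ for which $\mu(E)$ and $\Per(E,U)$ are integrable functions of
$E$. Its \emph{cut metric} is the element
$$
d_\Si(p,q)=\int_{\cut(U)}|\chi_E(p)-\chi_E(q)|\,d\Si(E)
$$
of $L^1(U\times U)$. The cut measure $\Si_f$ which \cite{ck1} attaches to a
map $f$ is formed from level sets in such a way that $d_{\Si_f}=d_f$. We
will work with $d_f$ directly.

A \emph{half-space} is a set $\{p:\langle\theta,\pi(p)\rangle>t\}$, where
$\theta\in V$ is a unit vector and $t\in\R$.

\section{Weakly BV maps to $L^1$}
\label{weakbv}

In this section we isolate the one property of $\bv$ maps and FP cut
measures that will be used, and construct the seminorm which will turn out
to be the derivative.

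\subsection{Integrating over subsets of $Y$}

For $f\in L^1(U,L^1(Y))$ and measurable $A\subset Y$, define
$f_A\in L^1(U)$ by
$$
f_A(p)=\int_Af(p)\,d\nu .
$$

\begin{definition}
The map $f$ is \emph{weakly BV} if there is $M<\infty$ such that for every
$v\in V$ and every finite measurable partition $\cP$ of $Y$,
\begin{equation}
\label{wbv}
\sum_{A\in\cP}|D_vf_A|(U)\le M|v| .
\end{equation}
\end{definition}

\begin{lemma}
\label{reduce}
{\rm 1)} Every $f\in\bv(U,L^1(Y))$ is weakly BV, with $M=\Var(f,U)$.

\no{\rm 2)} If $\Si$ is an FP cut measure, then $d_\Si=d_f$ for some weakly
BV map $f$.
\end{lemma}

\begin{proof}
1) If $h:U\to L^1(Y)$ is locally Lipschitz, then each $h_A$ is locally
Lipschitz along the flow lines of $v$, and $D_vh_A$ is its almost everywhere
defined derivative along them. Since
$$
\sum_{A\in\cP}|h_A(p\exp tv)-h_A(p)|\le\|h(p\exp tv)-h(p)\| ,
$$
we get $\sum_A|D_vh_A|\le|v|\Lip h$ almost everywhere. Integrate over $U$,
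let $h$ tend to $f$, and use the lower semicontinuity of (\ref{dual}).

2) Take $Y=\cut(U)\setminus\{\emptyset\}$ and $\nu=\Si$. This measure is
$\sigma$-finite, because $\mu(E)$ is positive and integrable. The function
$$
f(p,E)=\limsup_{i\to\infty}\frac{\mu(E\cap B_{1/i}(p))}{\mu(B_{1/i}(p))}
$$
is Borel on $U\times Y$, and for each $E$ it equals $\chi_E(p)$ for almost
every $p$. By Fubini's theorem, $f\in L^1(U\times Y)$ and $d_f=d_\Si$. For
$\phi$ as in (\ref{dual}), part 1) applied to $\chi_E$ gives
$$
\int_Uf_A\,v\phi\,d\mu=\int_A\int_U\chi_E\,v\phi\,d\mu\,d\Si(E)
\le|v|\int_A\Per(E,U)\,d\Si(E).
$$
Take the supremum over $\phi$, and sum over $A\in\cP$.
\end{proof}

\subsection{Regular points}

Fix a weakly BV map $f$. A product measurable function on $U\times Y$
involves only countably many measurable subsets of $Y$, so we may assume
that the $\sigma$-algebra of $Y$ is generated by a sequence of sets. Let
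$\cP_k$ be the partition generated by the first $k$ of them, and let
$\cA=\bigcup_k\cP_k$. For every $h\in L^1(Y)$,
\begin{equation}
\label{norms}
\|h\|_k:=\sum_{A\in\cP_k}\Big|\int_Ah\,d\nu\Big|\ \nearrow\ \|h\|
\qquad\text{as }k\to\infty .
\end{equation}
Indeed, the set $\{h>0\}$ can be approximated, with respect to the finite
measure $|h|\nu$, by unions of members of $\cP_k$.

For $A\in\cA$, the measure $D_vf_A$ depends linearly on $v$. So its
absolutely continuous part is $\langle\xi_A,v\rangle\mu$ for some
integrable $\xi_A:U\to V$. Put
$$
N_{k,x}(v)=\sum_{A\in\cP_k}|\langle\xi_A(x),v\rangle|,\qquad
N_x(v)=\sup_kN_{k,x}(v).
$$
The measures $\sum_{A\in\cP_k}|D_vf_A|$ increase with $k$. By (\ref{wbv}),
their setwise limit
$$
\la_v=\lim_{k\to\infty}\sum_{A\in\cP_k}|D_vf_A|
$$
is a finite measure. Fix an orthonormal basis $\{X_i\}$ of $V$, and put
$\la=\sum_i\la_{X_i}$ and $K_x=\sum_iN_x(X_i)$. For each Borel set $F$, the
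function $v\mapsto\la_v(F)$ is a seminorm. Therefore
\begin{equation}
\label{lip}
\la_v\le|v|\la,\qquad|\la_v-\la_{v'}|\le|v-v'|\la .
\end{equation}
Also, for every $k$,
\begin{equation}
\label{mass}
\sum_{A\in\cP_k}|\xi_A(x)|\le K_x .
\end{equation}

\begin{lemma}
\label{regular}
Almost every $x\in U$ has the following properties.

\no{\rm 1)} $N_x$ is a finite seminorm on $V$, and $N_{k,x}\nearrow N_x$.

\no{\rm 2)} For all $A\in\cA$ and $v\in V$, the measure $D_vf_A$ has density
$\langle\xi_A(x),v\rangle$ at $x$.

\no{\rm 3)} For all $v\in V$, the measure $\la_v$ has density $N_x(v)$ at
$x$.
\end{lemma}

\begin{proof}
If $A\in\cP_k$, then almost everywhere $\xi_A$ is the sum of the $\xi_{A'}$
with $A'\in\cP_{k+1}$, $A'\subset A$. So for almost every $x$, the seminorms
$N_{k,x}$ increase with $k$.

Fix $v$. A single null set carries the singular parts of the countably many
measures $D_vf_A$. Off this set, monotone convergence gives
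$d\la_v(x)=N_x(v)\,d\mu(x)$. This identifies the absolutely continuous part
of $\la_v$. It also shows that $K_x<\infty$ almost everywhere, which proves
1).

By Lebesgue's theorem, for almost every $x$, assertions 2) and 3) hold for
all $v$ with rational coordinates in the basis $\{X_i\}$. Then 2) holds for
all $v$ by linearity. For arbitrary $v$ and rational $v'$, we get from
(\ref{lip})
$$
|\la_v-N_x(v)\mu|\le|\la_{v'}-N_x(v')\mu|+|v-v'|(\la+K_x\mu).
$$
Since $\la$ has density $K_x$ at $x$, assertion 3) follows on letting
$v'\to v$.
\end{proof}

A point with these three properties will be called \emph{regular}.

\section{Difference quotients at a regular point}
\label{quotients}

We keep the weakly BV map $f$, fix a regular point $x$, and abbreviate
$\xi_A(x)$, $N_{k,x}$, $N_x$, $K_x$ to $\xi_A$, $N_k$, $N$, $K$. In this
section we record what Lemma \ref{ftc} says about the difference quotients
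$$
\De^r_g(p)=\frac{f(S_{x,r}(pg))-f(S_{x,r}(p))}{r}\in L^1(Y).
$$
For $p,g$ in any bounded subset of $G$, these are defined once $r$ is small.
If $(v_1,\dots,v_m)$ represents $g$, then by telescoping,
\begin{equation}
\label{telescope}
\De^r_g(p)=\sum_{j=1}^m\De^r_{\exp v_j}(pg_j),\qquad
g_j=\exp v_1\cdots\exp v_{j-1}.
\end{equation}
Note that if $\Om\subset G$ is bounded and open, then so is $\Om g_j$, and
$\mu(\Om g_j)=\mu(\Om)$.

\begin{proposition}
\label{basic}
Let $\Om\subset G$ be bounded and open.

\no{\rm 1)} For $A\in\cA$ and $g\in G$, the function $\int_A\De^r_g\,d\nu$
converges in $L^1(\Om)$, as $r\to0$, to the constant
$\langle\xi_A,\pi(g)\rangle$. Hence $\|\De^r_g\|_k\to N_k(\pi(g))$ in
$L^1(\Om)$.

\no{\rm 2)} For $v\in V$,
$$
\limsup_{r\to0}\int_\Om\|\De^r_{\exp v}\|\,d\mu\le N(v)\,\mu(\Om).
$$

\no{\rm 3)} For each $R$, the integrals $\int_\Om\|\De^r_g\|\,d\mu$ are
bounded, uniformly over $g\in B_R(e)$ and all sufficiently small $r$.
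\end{proposition}

\begin{proof}
Fix $v\in V$, and for $0\le t\le1$ put $\Om_{r,t}=S_{x,r}(\Om\exp tv)$.
These sets have measure $r^Q\mu(\Om)$, and lie in a ball about $x$ whose
radius is a fixed multiple of $r$. Apply Lemma \ref{ftc} to $f_A$, with
$S_{x,r}(\Om)$, $rv$, $rc$ in place of $\Om$, $v$, $c$. After a change of
variables we get
\begin{equation}
\label{scaled}
\int_\Om\Big|\int_A\De^r_{\exp v}\,d\nu-c\Big|\,d\mu
\le r^{-Q}\int_0^1|D_vf_A-c\mu|(\Om_{r,t})\,dt .
\end{equation}

If $c=\langle\xi_A,v\rangle$, the right-hand side tends to $0$, by part 2)
of Lemma \ref{regular}. This proves 1) for $g=\exp v$ and every $\Om$. The
general case follows from (\ref{telescope}), since $\pi(g)=\sum_jv_j$.

Next take $c=0$ in (\ref{scaled}), sum over $A\in\cP_k$, and let
$k\to\infty$ with $r$ fixed. By (\ref{norms}) and monotone convergence,
\begin{equation}
\label{upper}
\int_\Om\|\De^r_{\exp v}\|\,d\mu\le r^{-Q}\int_0^1\la_v(\Om_{r,t})\,dt .
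\end{equation}
By part 3) of Lemma \ref{regular}, the right-hand side tends to
$N(v)\mu(\Om)$. This proves 2).

Finally, represent $g\in B_R(e)$ by a word satisfying (\ref{chow}). All the
sets $\Om g_j\exp tv_j$, $0\le t\le 1$, lie in a ball $B_{R'}(e)$, with $R'$
independent of $g$. By (\ref{telescope}), (\ref{upper}) and (\ref{lip}), as
soon as $B_{R'r}(x)\subset U$ we have
$$
\int_\Om\|\De^r_g\|\,d\mu\le CR\,r^{-Q}\la(B_{R'r}(x)).
$$
Since $\la$ has finite density at $x$, this proves 3).
\end{proof}

\section{Words adapted to a gradient}
\label{words}

This section concerns only the group $G$. For $\xi\in V$, define the
\emph{$\xi$-length} of a word $w=(v_1,\dots,v_m)$ by
$$
L_\xi(w)=\sum_j|\langle\xi,v_j\rangle| .
$$
If $w$ represents $g$, then $L_\xi(w)\ge|\langle\xi,\pi(g)\rangle|$. We show
that this bound is sharp.

\begin{lemma}
\label{thin}
For all $\xi\in V$ and $g\in G$, the infimum of $L_\xi(w)$ over the words
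representing $g$ is $|\langle\xi,\pi(g)\rangle|$.
\end{lemma}

\begin{proof}
The elements represented by words of arbitrarily small $\xi$-length form a
subgroup $Z$ of $G$. Since $g=\exp(\pi(g))\,z$ with $z\in\ker\pi$, it
suffices to show that $\ker\pi\subset Z$.

Suppose first that $G=\Heis$. Choose $v\ne0$ orthogonal to $\xi$. Any
$z\in\ker\pi$ equals $\exp[v,v']$ for some $v'\in V$. By (\ref{comm}), it is
represented by
$$
(tv,\ v'/t,\ -tv,\ -v'/t)
$$
for every $t>0$. This word has $\xi$-length $2|\langle\xi,v'\rangle|/t$, so
$z\in Z$.

For general $G$, put $G_j=\exp(V_j\oplus\dots\oplus V_s)$, so that
$G_2=\ker\pi$ and $G_{s+1}=\{e\}$. We assume that $j\ge2$ and
$G_{j+1}\subset Z$, and deduce that $G_j\subset Z$. Choose a basis of $V$ in
which at most one vector is not orthogonal to $\xi$. The group
$G_j/G_{j+1}\simeq V_j$ is generated by the nonzero brackets
$$
b=[v_1,[v_2,\dots,[v_{j-1},v_j]\dots]]
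$$
of real multiples of basis vectors, so it is enough to show that
$\exp b\in Z$. One of $v_{j-1},v_j$ is orthogonal to $\xi$, and by
antisymmetry we may suppose it is $v_j$. The vectors
$v_1/t,\dots,v_{j-1}/t,\,t^{j-1}v_j$ also have bracket $b$. By the
Baker--Campbell--Hausdorff formula, the corresponding iterated group
commutator $c_t$ of their exponentials lies in $(\exp b)G_{j+1}$. Writing
out the commutator gives a word for $c_t$ of $\xi$-length $O(1/t)$. Since
$c_t^{-1}\exp b\in G_{j+1}\subset Z$ and $t$ is arbitrary, $\exp b\in Z$.
\end{proof}

\begin{corollary}
\label{finite}
Given $g\in G$ and $\eps>0$, there is a finite set $W$ of words representing
$g$, such that for every $\xi\in V$,
$$
\min_{w\in W}L_\xi(w)\le|\langle\xi,\pi(g)\rangle|+\eps|\xi| .
$$
\end{corollary}

\begin{proof}
By Lemma \ref{thin}, as $w$ ranges over the words representing $g$, the open
sets $\{\xi:L_\xi(w)<|\langle\xi,\pi(g)\rangle|+\eps\}$ cover the unit
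sphere of $V$. Take a finite subcover, and use homogeneity in $\xi$.
\end{proof}

\section{Proof of the main theorem}
\label{mainproof}

For a pseudometric $\rho$ on $U$, write
$S_{x,r}^*\rho\,(p,q)=\rho(S_{x,r}(p),S_{x,r}(q))$. Let
$\mathcal D_{\rm HS}$ be the set of FP cut measures on $B_1(e)$ which are
carried by the intersections of half-spaces with $B_1(e)$.

\begin{theorem}
\label{main}
Let $U$ be a bounded open subset of a Carnot group $G$. Let $\rho=d_\Si$ for
an FP cut measure $\Si$ on $U$, or $\rho=d_f$ for a map
$f\in\bv(U,L^1(Y))$. Then for almost every $x\in U$ there is a seminorm
$N_x$ on $V$ such that, as $r\to0$,
\begin{equation}
\label{limit}
\frac1rS_{x,r}^*\rho\,(p,q)\longrightarrow N_x(\pi(q)-\pi(p))
\qquad\text{in }L^1_{\rm loc}(G\times G).
\end{equation}
On $B_1(e)$, the limit is the cut metric of an element of
$\mathcal D_{\rm HS}$. In particular,
\begin{equation}
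\label{ckform}
\lim_{r\to0}\ \inf_{\bar\Si\in\mathcal D_{\rm HS}}
\Big\|\frac1rS_{x,r}^*\rho-d_{\bar\Si}\Big\|_{L^1(B_1(e)\times B_1(e))}=0 .
\end{equation}
\end{theorem}

For $G=\Heis$ or $\R^n$, assertion (\ref{ckform}) is
\cite[Theorem 10.2]{ck1}.

By Lemma \ref{reduce}, we may assume that $\rho=d_f$ with $f$ weakly BV. We
fix a regular point $x$ and return to the notation of Section
\ref{quotients}. The essential step is to extend part 2) of Proposition
\ref{basic} from horizontal elements to all of $G$.

\begin{proposition}
\label{key}
For every $g\in G$ and every nonempty bounded open set $\Om\subset G$,
$$
\limsup_{r\to0}\frac1{\mu(\Om)}\int_\Om\|\De^r_g\|\,d\mu\le N(\pi(g)).
$$
\end{proposition}

\begin{proof}
Given $\eps>0$, take $W$ from Corollary \ref{finite}. For $w\in W$, let
$v_{w,j}$ be the $j$th letter of $w$, and let $h_{w,j}(p)$ be the
corresponding term of (\ref{telescope}). Thus $h_{w,j}$ is a right translate
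of $\De^r_{\exp v_{w,j}}$, and
$$
\De^r_g=\sum_jh_{w,j}\qquad\text{for every }w\in W.
$$

Now fix $k$. For each $A\in\cP_k$, choose $w(A)\in W$ of least
$\xi_A$-length. By Corollary \ref{finite} and (\ref{mass}),
\begin{equation}
\label{cost}
\sum_{A\in\cP_k}L_{\xi_A}(w(A))\le N(\pi(g))+\eps K .
\end{equation}
On $A$, we apply the triangle inequality along the word $w(A)$:
\begin{align*}
\int_A|\De^r_g|\,d\nu
&\le\sum_j\int_A|h_{w(A),j}|\,d\nu\\
&\le\sum_j\Big|\int_Ah_{w(A),j}\,d\nu\Big|\\
&\qquad+\sum_{w\in W}\sum_j
\Big(\int_A|h_{w,j}|\,d\nu-\Big|\int_Ah_{w,j}\,d\nu\Big|\Big).
\end{align*}
The second inequality holds because the terms with $w\ne w(A)$ are
nonnegative. Summing over $A\in\cP_k$ gives
\begin{equation}
\label{pointwise}
\|\De^r_g\|\le\sum_{A\in\cP_k}\sum_j\Big|\int_Ah_{w(A),j}\,d\nu\Big|
+\sum_{w\in W}\sum_j\big(\|h_{w,j}\|-\|h_{w,j}\|_k\big).
\end{equation}

Average (\ref{pointwise}) over $\Om$ and let $r\to0$. We apply parts 1) and
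2) of Proposition \ref{basic} on finitely many right translates of $\Om$,
each of measure $\mu(\Om)$. The average of the first sum converges to the
left-hand side of (\ref{cost}). The average of $\|h_{w,j}\|_k$ converges to
$N_k(v_{w,j})$, and that of $\|h_{w,j}\|$ has upper limit at most
$N(v_{w,j})$. So the upper limit in the proposition is at most
$$
N(\pi(g))+\eps K+\sum_{w\in W}\sum_j\big(N(v_{w,j})-N_k(v_{w,j})\big).
$$
The finite set $W$ does not depend on $k$, so the last sum tends to $0$ as
$k\to\infty$. Finally, let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Om=B_R(e)$. Fix $g\in G$, and put $a_r=\|\De^r_g\|-N(\pi(g))$. Since
$\|\cdot\|\ge\|\cdot\|_k$, the negative part of $a_r$ satisfies
$$
a_r^-\le N(\pi(g))-N_k(\pi(g))+\big|\,\|\De^r_g\|_k-N_k(\pi(g))\big|
$$
for every $k$. By part 1) of Proposition \ref{basic}, it follows that
$a_r^-\to0$ in $L^1(\Om)$. As $|a_r|=a_r+2a_r^-$, Proposition \ref{key}
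yields
\begin{equation}
\label{fixedg}
\lim_{r\to0}\int_\Om\big|\,\|\De^r_g(p)\|-N(\pi(g))\big|\,d\mu(p)=0 .
\end{equation}
By part 3) of Proposition \ref{basic} and bounded convergence, we may
integrate (\ref{fixedg}) over $g\in B_{2R}(e)$. If $p,q\in\Om$, then
$g=p^{-1}q$ lies in $B_{2R}(e)$, and
$$
\|\De^r_g(p)\|=\frac1rS_{x,r}^*\rho\,(p,q),\qquad\pi(g)=\pi(q)-\pi(p).
$$
So the substitution $q=pg$ gives (\ref{limit}) on $\Om\times\Om$.

It remains to express the limit by half-spaces. Let $\sigma_k$ be the
measure on the unit sphere of $V$ obtained by placing mass $|\xi_A|$ at
$\xi_A/|\xi_A|$, for each $A\in\cP_k$ with $\xi_A\ne0$. Then
$N_k(v)=\int|\langle\theta,v\rangle|\,d\sigma_k(\theta)$. By (\ref{mass}), a
subsequence of the $\sigma_k$ converges weakly to a finite measure $\sigma$,
and
$$
N(v)=\int|\langle\theta,v\rangle|\,d\sigma(\theta).
$$
Let $\bar\Si$ be the image of $\sigma\times dt$, $t\in[-1,1]$, under the
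continuous map
$$
(\theta,t)\mapsto H_{\theta,t}=\{p\in B_1(e):\langle\theta,\pi(p)\rangle>t\}
\in\cut(B_1(e)).
$$
For $p,q\in B_1(e)$,
$$
\int_{-1}^1|\chi_{H_{\theta,t}}(p)-\chi_{H_{\theta,t}}(q)|\,dt
=|\langle\theta,\pi(q)-\pi(p)\rangle| ,
$$
so $d_{\bar\Si}(p,q)=N(\pi(q)-\pi(p))$. The slab
$\{t\le\langle\theta,\pi\rangle\le t+\delta\}$ meets $B_1(e)$ in a set of
measure $O(\delta)$, uniformly in $\theta$ and $t$. Interpolating linearly
across it shows that the perimeters $\Per(H_{\theta,t},B_1(e))$ are
uniformly bounded. Since $\bar\Si$ is finite, it belongs to
$\mathcal D_{\rm HS}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
Covering $U$ by countably many balls, we may assume that it is bounded. Let
$x$ be a point at which (\ref{limit}) holds for $\rho=d_f$. The functions
$\frac1rS_{x,r}^*d_f$ are uniformly Lipschitz, so the convergence in
(\ref{limit}) is uniform on compact sets. For central $g\ne e$, put
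$r=d^\Heis(e,g)=d^\Heis(gx,x)$ and $z=S_{1/r}(g)$. Then $gx=S_{x,r}(z)$,
$d^\Heis(e,z)=1$ and $\pi(z)=0$. Hence, as $g\to e$,
\[
\frac{\|f(gx)-f(x)\|}{d^\Heis(gx,x)}=\frac1rS_{x,r}^*d_f\,(e,z)
\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{remark}
In step $3$ and higher, a set with constant horizontal normal need not be a
half-space \cite{fss2}. This causes no difficulty above, because no
individual cut is ever blown up. The long words of Section \ref{words} carry
$\Om$ far away and distort it badly, but they preserve its Haar measure. At
a regular point, that is all the limit of (\ref{upper}) depends on.
\end{remark}

\begin{remark}
The proof gives no rate of collapse, since it controls neither the
convergence $N_k\to N$ nor the scale at which Lebesgue's theorem takes
effect. For quantitative statements, see \cite{ckn,ny1,ny2}.
\end{remark}

\begin{thebibliography}{EGLNN21}

\bibitem[AK00]{ak}
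L.~Ambrosio and B.~Kirchheim, \emph{Rectifiable sets in metric and Banach
spaces}, Math. Ann. \textbf{318} (2000), 527--555.

\bibitem[AKL09]{akl}
L.~Ambrosio, B.~Kleiner and E.~Le~Donne, \emph{Rectifiability of sets of
finite perimeter in Carnot groups: existence of a tangent hyperplane},
J. Geom. Anal. \textbf{19} (2009), 509--540.

\bibitem[AM03]{am}
L.~Ambrosio and V.~Magnani, \emph{Weak differentiability of BV functions on
stratified groups}, Math. Z. \textbf{245} (2003), 123--153.

\bibitem[CK09]{ckrnp}
J.~Cheeger and B.~Kleiner, \emph{Differentiability of Lipschitz maps from
metric measure spaces to Banach spaces with the Radon--Nikod\'ym property},
Geom. Funct. Anal. \textbf{19} (2009), 1017--1028.

\bibitem[CK10a]{ck1}
J.~Cheeger and B.~Kleiner, \emph{Differentiating maps into $L^1$, and the
geometry of BV functions}, Ann. of Math. (2) \textbf{171} (2010),
1347--1385; arXiv:math/0611954.

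\bibitem[CK10b]{ck2}
J.~Cheeger and B.~Kleiner, \emph{Metric differentiation, monotonicity and
maps to $L^1$}, Invent. Math. \textbf{182} (2010), 335--370;
arXiv:0907.3295.

\bibitem[CKN11]{ckn}
J.~Cheeger, B.~Kleiner and A.~Naor, \emph{Compression bounds for Lipschitz
maps from the Heisenberg group to $L_1$}, Acta Math. \textbf{207} (2011),
291--373.

\bibitem[EGLNN21]{eglnn}
S.~Eriksson-Bique, C.~Gartland, E.~Le~Donne, L.~Naples and
S.~Nicolussi-Golo, \emph{Nilpotent groups and biLipschitz embeddings into
$L^1$}, arXiv:2112.11402.

\bibitem[Fed69]{federer}
H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[FS82]{follandstein}
G.~B. Folland and E.~M. Stein, \emph{Hardy spaces on homogeneous groups},
Mathematical Notes 28, Princeton University Press, 1982.

\bibitem[FSS01]{fss1}
B.~Franchi, R.~Serapioni and F.~Serra~Cassano, \emph{Rectifiability and
perimeter in the Heisenberg group}, Math. Ann. \textbf{321} (2001),
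479--531.

\bibitem[FSS03]{fss2}
B.~Franchi, R.~Serapioni and F.~Serra~Cassano, \emph{On the structure of
finite perimeter sets in step 2 Carnot groups}, J. Geom. Anal. \textbf{13}
(2003), 421--466.

\bibitem[Kir94]{kirchheim}
B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and
regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121}
(1994), 113--123.

\bibitem[LN06]{leenaor}
J.~R. Lee and A.~Naor, \emph{$L_p$ metrics on the Heisenberg group and the
Goemans--Linial conjecture}, Proc. 47th IEEE Symposium on Foundations of
Computer Science (2006), 99--108.

\bibitem[NY18]{ny1}
A.~Naor and R.~Young, \emph{Vertical perimeter versus horizontal perimeter},
Ann. of Math. (2) \textbf{188} (2018), 171--279.

\bibitem[NY22]{ny2}
A.~Naor and R.~Young, \emph{Foliated corona decompositions}, Acta Math.
\textbf{229} (2022), 55--200.

\bibitem[Pan89]{pansu}
P.~Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries
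des espaces sym\'etriques de rang un}, Ann. of Math. (2) \textbf{129}
(1989), 1--60.

\bibitem[Pau01]{pauls}
S.~D. Pauls, \emph{The large scale geometry of nilpotent Lie groups}, Comm.
Anal. Geom. \textbf{9} (2001), 951--982.

\bibitem[Ver26]{verz}
S.~Verzellesi, \emph{Blow-ups and rectifiability of sets of finite perimeter
in Carnot groups}, arXiv:2612.39469.

\end{thebibliography}

\end{document}
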